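\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\proof}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Actor--critic learning without separation of time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Actor--critic algorithms solve Markov decision problems by reinforcing the actions that a critic rates above average, while the critic learns the value of this moving policy. Convergence proofs for the sampled algorithm ask that one of the two be sufficiently faster than the other. We decide whether any relation between the two step sizes is needed, for the classical one-step algorithm with a tabular critic and a softmax actor.

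When states are visited with frequencies that do not depend on the policy, as with a simulator or an off-policy trajectory, no relation is needed. The algorithm converges almost surely to the optimal value for every pair of nonincreasing Robbins--Monro step sizes. For on-policy sampling this statement is false, as a seven-state example shows. Nevertheless, with small steps and a critic started at zero, convergence holds with high probability for every bounded ratio of the step sizes. The proofs adapt a Total Variation argument of Lorz and Perthame for a population under selection whose nutrient reacts with a lag.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In reinforcement learning, actor--critic algorithms \cite{BSA} improve a policy and estimate its value at the same time. Their long-term behaviour is delicate because the actor follows advice that was computed for policies it no longer uses. In particular, the true value of the policy need not increase.

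The basic example concerns a Markov decision problem with $N$ states, finitely many actions in each state, transitions $P(s'|s,a)$, rewards $r(s,a)\in[0,1]$ and discount factor $\gamma\in(0,1)$. We write $V^\pi$ for the value of a policy $\pi$ and $V^*$ for the optimal value. The critic is a vector $V_n\in\R^N$, and the actor is the policy $\pi_n(a|s)\propto e^{\theta_n(s,a)}$. In the state $s_n$, one draws an action $a_n\sim b_n(\cdot|s_n)$ and a successor $s_n'\sim P(\cdot|s_n,a_n)$, and sets
\begin{align}
&\delta_n=\frac{\pi_n(a_n|s_n)}{b_n(a_n|s_n)}\big[r(s_n,a_n)+\gamma V_n(s_n')-V_n(s_n)\big],\label{a1}\\
&V_{n+1}(s_n)=V_n(s_n)+\alpha_n\delta_n,\label{a2}\\
&\theta_{n+1}(s_n,a)=\theta_n(s_n,a)+\beta_n\delta_n\big[\one_{a=a_n}-\pi_n(a|s_n)\big].\label{a3}
\end{align}
The entries of the other states are unchanged. Either $b_n=\pi_n$, which gives the one-step actor--critic \cite[Chapter 13]{SB}, or $b_n=b$ is a fixed positive policy, which gives its off-policy version \cite{DWS}. The step sizes are deterministic and satisfy
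\begin{equation}\label{RM}
\alpha_n,\ \beta_n\ \text{nonincreasing},\qquad \sum\alpha_n=\sum\beta_n=\infty,\qquad \sigma:=\sum(\alpha_n^2+\beta_n^2)<\infty .
\end{equation}
The desired behaviour is
\begin{equation}\label{conv}
V_n\longrightarrow V^*,\qquad V^{\pi_n}\longrightarrow V^*\qquad\text{as } n\to\infty .
\end{equation}

The classical theory of such algorithms takes $\beta_n/\alpha_n\to0$, so that the critic is quasi-static \cite{KB,KT,ZTL}. The opposite regime $\alpha_n/\beta_n\to0$ imitates value iteration and is treated in \cite{BBG}. For steps of the same order, one knows convergence to a neighbourhood of a local maximum \cite{DM}, rates towards stationary points \cite{CSY,OG,CZ}, and rates towards the optimum \cite{KARLM}. In these results the ratio $\beta_n/\alpha_n$ is adjusted to the constants of the problem, so that the critic tracks $V^{\pi_n}$.

No such adjustment is needed for several schemes which update the values of all states at a common rate \cite{T,BL,LLW}. With unequal rates, however, Williams and Baird \cite{WB} found orders of updates for which policy iteration cycles. To our knowledge, it has remained open whether \eqref{RM} alone implies \eqref{conv}, even when $\beta_n=\alpha_n$ and the states are drawn from a fixed nonuniform law.

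We show that the answer is yes when the law of the visited states does not depend on the policy (Theorem~\ref{th:main}), and no for on-policy sampling (Theorem~\ref{th:cycle}). In the on-policy case we also prove convergence with high probability for every bounded ratio $\beta_n/\alpha_n$, if the steps are small and the initial critic is pessimistic (Theorem~\ref{th:on}).

The method comes from population biology. Extending an argument of \cite{P}, Lorz and Perthame \cite{LP} removed the quasi-static assumption on the nutrient in a selection model. They differentiate the system in time, so that selection appears as a nonnegative source. They then weight the derivatives so that a negative part decays exponentially. For a bounded solution, this one-sided estimate gives a Total Variation bound. Here the policy is the population and the critic is the nutrient. The weight of \cite{LP} solves a Riccati equation, which requires a fast nutrient. Our weights are the visit frequencies, and no smallness is required as long as they do not move. One-sided bounds on the unweighted Bellman residual are classical for synchronous updates \cite{T,BL}, and pessimistic initial data already appear in \cite{WB}.

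Section~\ref{sec:ode} presents the argument for the mean differential equation, where it takes a few lines. Section~\ref{sec:gen} states and proves the results for the algorithm.

\section{The mean dynamics with a fixed sampling law}
\label{sec:ode}

For $x\in\R^N$ we write $\langle x\rangle=\sum_s x(s)$, $|x|=\sum_s|x(s)|$ and $x_\pm=\max(0,\pm x)$. Let $r_\pi$ and $P_\pi$ be the reward vector and the transition matrix of $\pi$, and let $B_\pi=I-\gamma P_\pi$, so that $V^\pi=B_\pi^{-1}r_\pi$. For a pair $X=(V,\pi)$ we define the Bellman residual and the estimated advantage by
$$
J=r_\pi-B_\pi V,\qquad A(s,a)=r(s,a)+\gamma\sum_{s'}P(s'|s,a)V(s')-V(s)-J(s),
$$
and we set $G(s,a)=\pi(a|s)A(s,a)$. Notice that $\sum_aG(s,a)=0$.

Suppose that the state $s$ is visited with frequency $d_\pi(s)\ge d_m>0$, and let $D_\pi=\mathrm{diag}(d_\pi)$. On average, \eqref{a2} and \eqref{a3} follow the two vector fields
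$$
L_c:\quad \dot V=u:=D_\pi J,\quad\dot\theta=0;
\qquad\qquad
L_a:\quad \dot V=0,\quad\dot\theta(s,a)=d_\pi(s)G(s,a).
$$
We write $L_cF$ and $L_aF$ for the derivatives of a function $F$ along them. Along $L_a$ the policy solves a selection equation,
$$
\dot\pi(a|s)=\pi(a|s)\Big[\dot\theta(s,a)-\sum_{a'}\pi(a'|s)\dot\theta(s,a')\Big].
$$
Therefore $L_aJ(s)=\sum_a\dot\pi(a|s)A(s,a)=\sum_aG(s,a)\dot\theta(s,a)$, and we find
\begin{equation}\label{LJ}
L_cJ=-B_\pi u,\qquad L_aJ=\Gamma,\qquad \Gamma(s):=d_\pi(s)\sum_aG(s,a)^2\ge0 .
\end{equation}
Since $\dot\theta(s,a)^2\le\Gamma(s)$, every smooth function of the policy alone satisfies
\begin{equation}\label{slow}
|L_aF(\pi)|\le C_F|\Gamma|^{1/2}.
\end{equation}

We fix $M\ge1/(1-\gamma)$ with $\|V_0\|_\infty\le M$. We call $\X$ the compact set of pairs $(V,\pi)$ with $\|V\|_\infty\le M$, where $\pi$ is any stationary policy, positive or not.

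\begin{theorem}\label{th:ode}
Assume that $d_\pi$ does not depend on $\pi$. For every $\kappa>0$, the trajectories of $L_c+\kappa L_a$ satisfy
$$
\int_0^\infty|\dot V(t,s)|\,dt\le 2M+\frac{4M}{(1-\gamma)d_m}\qquad\text{for all }s.
$$
As $t\to\infty$, $J$ and $\Gamma$ tend to $0$, and $V$ tends to the value of a deterministic policy.
\end{theorem}

\proof {\em 1st step. A priori bounds.} On $\X$ we have $\|r_\pi+\gamma P_\pi V\|_\infty\le1+\gamma M\le M$. Hence $\X$ is invariant, $\|J\|_\infty\le2M$ and $|u|\le2M$.

\step{2nd step. BV estimate.} Because $D=D_\pi$ is constant, \eqref{LJ} gives an equation for $u=\dot V$,
$$
\dot u=-DB_\pi u+\kappa D\Gamma\ \ge\ -DB_\pi u .
$$
The off-diagonal entries of $-DB_\pi$ are nonnegative and $B_\pi\one=(1-\gamma)\one$. The comparison principle thus gives $u(t,s)\ge-2Me^{-(1-\gamma)d_mt}$. The estimate follows from $|u(s)|=u(s)+2u_-(s)$ and the bound on $V$.

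\step{3rd step. The limits.} In the equation $\dot J=-B_\pi u+\kappa\Gamma$, the function $J$ is bounded, $u$ is integrable and $\Gamma\ge0$. So $\Gamma$ is integrable. Both $u$ and $\Gamma$ are Lipschitz in time, hence they tend to $0$. All limit points therefore belong to
$$
E=\{X\in\X:\ J=0,\ \Gamma=0\}.
$$
At a point of $E$, choose in each state an action with $\pi(a|s)>0$. It satisfies $A(s,a)=0$, so $V$ solves the Bellman equation of the deterministic policy formed by these actions. \qed

For later use, we record what the last step shows, whether or not $d_\pi$ is constant:
\begin{equation}\label{finite}
V\ \text{takes finitely many values on } E .
\end{equation}

\section{The general setting}
\label{sec:gen}

For the algorithm \eqref{a1}--\eqref{a3}, the noise in general gives $V_n$ an infinite variation. Moreover, under \eqref{RM} the ratio $\beta_n/\alpha_n$ may oscillate between $0$ and $\infty$, and then no limiting differential equation is available. We therefore turn the BV estimate into a function which increases along $L_c$ and along $L_a$ separately.

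\subsection{Assumptions and main results}

Let $\mathcal F_n$ be the history up to and including the choice of $s_n$. We assume that
\begin{equation}\label{K}
\mathbb P(s_{n+1}=s\,|\,\mathcal F_n)=K_{\pi_n}(s_n,s),\qquad
K_\pi\ \text{is affine in $\pi$ and irreducible for every }\pi .
\end{equation}
The state $s_{n+1}$ may be correlated with $(a_n,s_n')$. The invariant law $d_\pi$ of $K_\pi$ is smooth in $\pi$ and, by compactness, $d_\pi\ge d_m>0$. Subject to irreducibility, this covers the usual ways of sampling:
\begin{itemize}
\item[(a)] a simulator, where $s_{n+1}$ is drawn from a fixed law;
\item[(b)] an off-policy trajectory, where $b_n=b$, $s_{n+1}=s_n'$ and $K_\pi=P_b$;
\item[(c)] an on-policy trajectory, where $b_n=\pi_n$ and $K_\pi=P_\pi$, or $K_\pi=\gamma P_\pi+(1-\gamma)\one\rho^T$ if the trajectory restarts from a law $\rho$ with probability $1-\gamma$.
\end{itemize}

We also assume $\alpha_0\le1$ if $b_n=\pi_n$, and $\alpha_0\le\min b$ if $b_n=b$. Then $V_{n+1}(s_n)$ is a convex combination of $V_n(s_n)$ and $r(s_n,a_n)+\gamma V_n(s_n')$, so $X_n=(V_n,\pi_n)$ stays in $\X$.

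\begin{theorem}\label{th:main}
Assume \eqref{RM}, \eqref{K} and that $d_\pi$ does not depend on $\pi$, as in (a) and (b). Then, for all initial data, \eqref{conv} holds almost surely.
\end{theorem}

There is no projection, no regularization and no uniqueness assumption on the optimal policy. When $d_\pi$ depends on $\pi$, we have the following.

\begin{theorem}\label{th:on}
Assume \eqref{RM}, \eqref{K} and $\beta_n\le\kappa\alpha_n$ for all $n$.
\begin{itemize}
\item[(i)] There is $\kappa_0>0$ such that \eqref{conv} holds almost surely if $\kappa\le\kappa_0$.
\item[(ii)] Let $\kappa$ be arbitrary and $J(X_0)\ge0$, for instance $V_0=0$. Then \eqref{conv} holds with probability at least $1-C_\kappa e^{-1/(C_\kappa\sigma)}$.
\end{itemize}
The constants depend only on the decision problem, the sampling rule, $M$ and, for $C_\kappa$, on $\kappa$.
\end{theorem}

\begin{theorem}\label{th:cycle}
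There are a problem with seven states, an on-policy sampling rule satisfying \eqref{K}, initial data and step sizes satisfying \eqref{RM} such that, with probability at least $1/2$, neither $V_n$ nor $V^{\pi_n}$ converges.
\end{theorem}

The rest of this section contains the proofs. We write $L_n=\alpha_nL_c+\beta_nL_a$, $J_n=J(X_n)$, and so on.

\subsection{A bound for the noise}

The next lemma is the standard use of the Poisson equation in stochastic approximation \cite{BMP}. It does not need the divergence of the sums in \eqref{RM}.

\begin{lemma}\label{lem:noise}
Let $F$ be a $C^2$ function on $\X$, or a coordinate $\theta(s,a)$, and let $F_n$ be its value at time $n$. Then $F_{n+1}-F_n=O(\alpha_n+\beta_n)$, and
$$
R_n:=F_n-F_0-\sum_{j<n}L_jF(X_j)
$$
converges almost surely. For each $x>0$ there is a constant $C$, independent of the steps and of the initial point in $\X$, such that $\mathbb P(\sup_n|R_n|\ge x)\le Ce^{-1/(C\sigma)}$.
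\end{lemma}

\proof Let $h_n=\alpha_n+\beta_n$. The increments of $(V_n,\theta_n)$ are $O(h_n)$, and $F$ has bounded first and second derivatives in these variables. Given $\mathcal F_n$, the increments in \eqref{a2} and \eqref{a3} have means $\alpha_nJ_n(s_n)$ and $\beta_nG_n(s_n,a)$. Taylor's formula gives
$$
F_{n+1}-F_n=\alpha_nf_c(X_n,s_n)+\beta_nf_a(X_n,s_n)+\xi_{n+1}+O(h_n^2),
$$
where $\xi_{n+1}=O(h_n)$ is a martingale increment and
$$
f_c(X,s)=J(s)\,\partial_{V(s)}F,\qquad f_a(X,s)=\sum_aG(s,a)\,\partial_{\theta(s,a)}F .
$$
These functions are Lipschitz in $X$, and their means under $d_\pi$ are $L_cF$ and $L_aF$.

Set $g(X,\cdot)=(I-K_\pi+\one d_\pi^T)^{-1}f_c(X,\cdot)$. This function is bounded and Lipschitz, and $g-K_\pi g=f_c-L_cF$. Hence
\begin{align*}
\alpha_n\big[f_c(X_n,s_n)-L_cF(X_n)\big]={}&\alpha_n\big[g(X_n,s_{n+1})-K_{\pi_n}g(X_n,s_n)\big]\\
&+\alpha_ng(X_n,s_n)-\alpha_{n+1}g(X_{n+1},s_{n+1})+O(\alpha_n-\alpha_{n+1}+h_n^2).
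\end{align*}
The first term is a martingale increment by \eqref{K}, and the next two telescope. We treat $f_a$ in the same way. Thus $R_n$ is a martingale with increments $O(h_n)$, plus a convergent sequence bounded by $C(\sqrt\sigma+\sigma)$. The martingale is bounded in $L^2$, so it converges. The maximal Azuma--Hoeffding inequality gives the last claim for small $\sigma$. For the other values of $\sigma$ it is trivial once $C$ is large. \qed

\subsection{BV estimates}
\label{sec:BV}

\step{1st step. The negative part of $u$.} From \eqref{LJ} we have
\begin{equation}\label{Lu}
L_cu=-D_\pi B_\pi u,\qquad L_au(s)=d_\pi(s)\Gamma(s)+u(s)\,L_a\ln d_\pi(s).
\end{equation}
By \eqref{slow}, there is $\Lambda\ge0$ such that $|L_a\ln d_\pi(s)|\le\Lambda|\Gamma|^{1/2}$ for all $s$. In Theorem~\ref{th:main} we take $\Lambda=0$.

Fix $p\ge3$ with $\gamma^p\le d_m/2$. For $w=u_-$ and for $w=u_+$, \eqref{Lu} and Young's inequality give
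\begin{align*}
L_c\sum_sw(s)^p&\le\sum_sd_\pi(s)\big[-p\,w(s)^p+p\,w(s)^{p-1}\gamma\|w\|_\infty\big]\\
&\le\sum_sd_\pi(s)\big[-w(s)^p+\gamma^p\|w\|_\infty^p\big]\ \le\ -\frac{d_m}2\sum_sw(s)^p .
\end{align*}
For $0<\e\le1$, we measure the negative part of $u$ by
$$
m=\Big(\sum_su_-(s)^p+\e^p\sum_su_+(s)^p\Big)^{1/p}.
$$
This function is Lipschitz on $\X$ and, thanks to the second sum, it is $C^2$ where $J\ne0$. It satisfies $|u_-|/N\le m\le|u|$ and $\partial m/\partial u(s)\le\e$. Moreover the numbers $u(s)\,\partial m/\partial u(s)$ are nonnegative and their sum is $m$. With $\nu=d_m/(2p)$, we obtain
\begin{equation}\label{Lm}
L_cm\le-\nu m,\qquad L_am\le\e|\Gamma|+\Lambda m|\Gamma|^{1/2}\qquad\text{where }J\neq0 .
\end{equation}

\step{2nd step. A linear combination of $V$, $J$ and $m$.} We define
$$
\Phi=c_1\langle V\rangle+\langle J\rangle-c_2m,\qquad c_1=N+2,\quad c_2=\frac{2Nc_1}{\nu},
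$$
and we require $\e\le1/(4c_2)$. We have $\langle u\rangle=|u|-2|u_-|\ge|u|-2Nm$ and $|B_\pi u|\le(N+1)|u|$. Where $J\ne0$, \eqref{LJ} and \eqref{Lm} therefore give
\begin{align}
L_c\Phi&\ge c_1(|u|-2Nm)-(N+1)|u|+c_2\nu m=|u|,\label{LcPhi}\\
L_a\Phi&\ge\tfrac34|\Gamma|-c_2\Lambda m|\Gamma|^{1/2}\ge\tfrac12|\Gamma|-c_2^2\Lambda^2m^2 .\nonumber
\end{align}
Since $m\le|u|$, the condition
\begin{equation}\label{good}
2c_2^2\Lambda^2\beta_n\,m\le\alpha_n
\end{equation}
implies
\begin{equation}\label{BV}
L_n\Phi\ge\tfrac12\big(\alpha_n|u|+\beta_n|\Gamma|\big)\qquad\text{where }J\ne0 .
\end{equation}
This is the BV estimate: the bounded function $\Phi$ controls the variation of the mean motion of $V$ and $J$. Condition \eqref{good} is void when $\Lambda=0$.

\step{3rd step. Removing the singularity at $J=0$.} Lemma~\ref{lem:noise} does not apply to $\Phi$, which has a corner at $J=0$. There we use a second combination, whose coefficient is chosen to cancel the motion of the critic,
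$$
W=c_1\langle V+B_\pi^{-1}J\rangle=c_1\langle V^\pi\rangle .
$$
The matrix $B_\pi^{-1}-I$ has nonnegative entries. So \eqref{LJ} and \eqref{slow} give
\begin{equation}\label{LW}
L_cW=0,\qquad L_aW\ge|\Gamma|-C|J|\,|\Gamma|^{1/2}.
\end{equation}
The difference $H=W-\Phi$ vanishes where $J=0$. From a point where $J\ne0$, follow the flow of $L_c$. Then $J$ solves a linear equation, so it never vanishes, and it tends to $0$ by \eqref{Lm}. Thus $V$ tends to $V^\pi$ and $\Phi$ tends to the constant $W$. Integrating \eqref{LcPhi}, we find
\begin{equation}\label{H}
H\ge|V^\pi-V|\ge|J|/(N+1).
\end{equation}

For $\eta>0$, take a smooth function $\chi$ with $\chi=0$ on $(-\infty,\eta/2]$, $0\le\chi'\le1$, and $\chi'=1$ on $[\eta,\infty)$. Then $\Phi_\eta=W-\chi(H)$ is $C^2$ on $\X$ and
$$
0\le\Phi_\eta-\Phi\le\eta,\qquad L_n\Phi_\eta=\chi'(H)\,L_n\Phi+\big(1-\chi'(H)\big)\beta_nL_aW .
$$
By \eqref{LW}, the last term can be negative only if $H<\eta$ and $|\Gamma|^{1/2}<C|J|$. In view of \eqref{H}, there is a constant $C'$ such that, under \eqref{good},
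\begin{equation}\label{mono}
L_n\Phi_\eta\ge0\qquad\text{outside } E_\eta:=\{|J|+|\Gamma|^{1/2}\le C'\eta\}.
\end{equation}

\step{4th step. Convergence.} We consider a realization for which \eqref{good} holds at $X_n$ for all $n$. Discarding a null set, we may assume that $R_n$ converges when $F$ is $W$, a component of $J$ or $\theta$, or $\Phi_\eta$ with $\eta$ rational. For these functions,
\begin{equation}\label{stretch}
F_{n'}-F_n=\sum_{n\le j<n'}L_jF(X_j)+o(1).
\end{equation}
Here and below, $o(1)$ refers to $n\to\infty$ and is uniform in $n'>n$.

First, $\Phi(X_n)$ converges. We use a classical argument on critical values, see \cite{Ben}. The set $\Phi(E)$ is finite by \eqref{finite}. If $\liminf\Phi(X_n)<\limsup\Phi(X_n)$, we choose a nontrivial closed interval $\mathcal I$ which lies strictly between these numbers and does not meet $\Phi(E)$. For small $\eta$, compactness shows that $\mathcal I$ does not meet $\Phi_\eta(E_\eta)$, and $\Phi_\eta(X_n)$ crosses $\mathcal I$ downwards infinitely often. But its increments tend to $0$ and, by \eqref{mono}, its drift is nonnegative in $\mathcal I$. This contradicts \eqref{stretch}.

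Next, $J_n\to0$. Fix $\zeta>0$ and a rational $\eta\le\zeta/(N+1)$. On $\{|J|\ge\zeta\}$ we have $H\ge\eta$, so $\Phi_\eta-\Phi$ is constant and $L_j\Phi_\eta=L_j\Phi$. If $|J_j|\ge\zeta$ for $n\le j<n'$, then \eqref{BV}, \eqref{stretch} and the convergence of $\Phi(X_n)$ give
$$
\sum_{n\le j<n'}\big(\alpha_j|u_j|+\beta_j|\Gamma_j|\big)=o(1).
$$
Since $|u_j|\ge d_m\zeta$ and $\sum\alpha_j=\infty$, there is a first $n'>n$ with $|J_{n'}|<\zeta$. By \eqref{LJ} and \eqref{stretch}, $J_{n'}-J_n=o(1)$. Hence $\limsup|J_n|\le\zeta$, as claimed. It follows that $V_n-V^{\pi_n}\to0$ and that $W(X_n)$ converges.

Finally, $\Gamma_n\to0$. If $n$ is large and $|\Gamma_j|\ge\zeta$ for $n\le j<n'$, then $L_aW(X_j)\ge\zeta/2$ by \eqref{LW}. So \eqref{stretch} gives $\sum_{n\le j<n'}\beta_j=o(1)$. Since $\sum\beta_j=\infty$, there is a first $n'>n$ with $|\Gamma_{n'}|<\zeta$, and $\pi_{n'}-\pi_n=o(1)$. Because $V_n-V^{\pi_n}\to0$, we also have $V_{n'}-V_n=o(1)$. Hence $\limsup|\Gamma_n|\le\zeta$.

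All limit points of $X_n$ thus lie in $E$. By \eqref{finite}, and because $V_{n+1}-V_n\to0$, the sequences $V_n$ and $V^{\pi_n}$ have a common limit $\bar V$.

\subsection{The limit is optimal}
\label{sec:opt}

We keep the same realization. We adapt the argument given in \cite{AKLM} for exact policy gradients, where convergence of the values comes from their monotonicity.

Fix a state $s$ and drop it from the notation. We know that $A_n(a)$ has a limit $\bar A(a)$, that $\pi_n(a)A_n(a)\to0$, and that, with $\tau_j=\beta_jd_{\pi_j}(s)$,
\begin{equation}\label{theta}
\theta_n(a)-\sum_{j<n}\tau_j\pi_j(a)A_j(a)\quad\text{converges}.
\end{equation}
These three facts imply $\bar A\le0$. Suppose, on the contrary, that $\bar A(a^*)=2\Delta>0$. Then $\theta_n(a^*)$ is bounded below, and $\pi_n(a)\to0$ for every $a$ with $\bar A(a)>0$.

For an action with $\bar A(a)\le0$, set $z_n(a)=\theta_n(a)-\theta_n(a^*)$. Its drift is
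$$
\tau_n\pi_n(a^*)\big[e^{z_n(a)}A_n(a)-A_n(a^*)\big].
$$
For each $Z$, this is negative when $z_n(a)\le Z$ and $n$ is large. By \eqref{theta}, $z_n(a)$ crosses any given interval upwards only finitely often, so it has a limit in $[-\infty,+\infty]$. Let $\mathcal B$ be the set of actions with $\bar A(a)\le0$ and $z_n(a)\to+\infty$. The other actions with $\bar A(a)\le0$ satisfy $\pi_n(a)=O(\pi_n(a^*))$. Thus $\pi_n(a)\to0$ for all $a\notin\mathcal B$. Hence $\mathcal B$ is not empty, and $\sum_{a\in\mathcal B}\theta_n(a)\to+\infty$.

Because $\sum_a\pi_n(a)A_n(a)=0$, the drift of this last sum is $-\tau_n\sum_{a\notin\mathcal B}\pi_n(a)A_n(a)$. We examine its terms for large $n$.
\begin{itemize}
\item The actions with $\bar A(a)>0$ contribute at most $-\Delta\tau_n\pi_n(a^*)$ in total.
\item An action with $\bar A(a)=0$, or with $\bar A(a)<0$ and $z_n(a)\to-\infty$, contributes $o(\tau_n\pi_n(a^*))$.
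\item If $\bar A(a)<0$ and $z_n(a)$ has a finite limit, then $\sum\tau_n\pi_n(a^*)<\infty$, since the drift of $z_n(a)$ is at most $-\Delta\tau_n\pi_n(a^*)$. The contribution of $a$ is then summable.
\end{itemize}
So $\sum_{a\in\mathcal B}\theta_n(a)$ is bounded above, which is a contradiction.

Since $\max_aA_n(a)\ge0$, we conclude that $\max_a\bar A(s,a)=0$ for all $s$. As $J_n\to0$, this is the Bellman optimality equation for $\bar V$, and $\bar V=V^*$.

We have shown that \eqref{conv} holds almost surely on the event that \eqref{good} holds at every $X_n$. This proves Theorem~\ref{th:main}, where $\Lambda=0$. For Theorem~\ref{th:on} we may take $\Lambda>0$. Since $m\le2M$, part (i) follows with $\kappa_0=1/(4Mc_2^2\Lambda^2)$. \qed

\subsection{Pessimistic initial data}

We now prove Theorem~\ref{th:on}(ii). Condition \eqref{good} holds as long as $m\le m_1:=1/(2c_2^2\Lambda^2\kappa)$. The motion of the weights $d_\pi$ can increase $m$, but the BV estimate limits this motion.

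On $\{\e\le m\le m_1\}$, \eqref{Lm} and $\alpha_n\ge\beta_n/\kappa$ give
$$
L_n\ln m\le\beta_n\Big(-\frac\nu\kappa+|\Gamma|+\Lambda|\Gamma|^{1/2}\Big)\le\frac\lambda2\,\beta_n|\Gamma|,\qquad\lambda:=2+\frac{\kappa\Lambda^2}{\nu}.
$$
By \eqref{BV}, the function $\Psi=\ln m-\lambda\Phi$ satisfies $L_n\Psi\le0$ on this set. We have $|\Phi|\le C_1$ on $\X$, with $C_1$ independent of $\e$. We now fix $\e\le1/(4c_2)$ so small that
$$
\ln\frac{m_1}{3M\e}\ge2\lambda C_1+2 .
$$
We modify $\Psi$ on $\{m<\e/2\}$ to obtain a $C^2$ function on $\X$. We may assume that $\sigma$ is small enough for all increments of $m(X_n)$ to be at most $\e$, since otherwise the claim is trivial for large $C_\kappa$.

The assumption $J(X_0)\ge0$ gives $m(X_0)\le2M\e$. Suppose that $m$ exceeds $m_1$ for the first time at an index $n'$, and let $n-1$ be the last earlier index at which $m\le2M\e$. Then $m(X_n)\le3M\e$, and $\e\le m(X_j)\le m_1$ for $n\le j<n'$. Thus $\Psi(X_{n'})-\Psi(X_n)\ge2$, although the drift is nonpositive in between. This forces $\sup_j|R_j|\ge1$ for $F=\Psi$. By Lemma~\ref{lem:noise}, this event has probability at most $C_\kappa e^{-1/(C_\kappa\sigma)}$. Outside it, \eqref{good} holds at every $X_n$, and \eqref{conv} follows almost surely. \qed

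\subsection{On-policy oscillations}

We prove Theorem~\ref{th:cycle}. As in \cite{WB}, an outdated value travels around a ring. The difference is that we cannot choose which states are updated, because the policy itself selects them.

\step{1st step. The problem.} Take $\gamma=0.9$ and the states $o$, $x_j$, $y_j$, with $j\in\mathbb Z/3\mathbb Z$. We describe rewards by the costs $1-r$, and we use the variable $U=1/(1-\gamma)-V$.
\begin{itemize}
\item At $x_j$, the action {\em go} leads to $x_{j-1}$ at no cost, and the action {\em loop} leads to $y_j$ at cost $1-\gamma^2$.
\item At $y_j$, the only action leads to $x_j$ at no cost.
\item At $o$, there are three actions without cost. Action $j$ leads to $x_j$ with probability $3/4$, and to $y_{j+1}$ otherwise.
\end{itemize}
We sample as in (c), with restart law $\rho$ equal to $1-\omega$ times the Dirac mass at $o$ plus $\omega$ times the uniform law. Then $d_\pi^T=(1-\gamma)\rho^TB_\pi^{-1}$, and \eqref{K} holds for $\omega>0$.

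Let $\pi^k$ be the policy which plays {\em loop} at $x_k$, {\em go} at $x_{k+1}$ and $x_{k+2}$, and $k+1$ at $o$. Starting from $o$, it reaches every state except $y_{k+1}$. Let $U^k$ be its discounted cost, with the entry at $y_{k+1}$ replaced by $\gamma^3$. Thus
$$
U^k(x_k,x_{k+1},x_{k+2})=(1,\gamma,\gamma^2),\qquad U^k(y_k,y_{k+1},y_{k+2})=(\gamma,\gamma^3,\gamma^3).
$$
The costs of the actions, as estimated with $U^k$, are
$$
\begin{array}{c|ccc}
&x_k&x_{k+1}&x_{k+2}\\\hline
\text{go}&0.729&0.9&0.81\\
\text{loop}&1&0.8461&0.8461
\end{array}
$$
At $o$, the actions $k$, $k+1$, $k+2$ have estimated costs $\gamma/4$ times $3.729$, $3.429$, $3.33$. So $\pi^{k+1}$ is the only greedy policy for $U^k$.

Let $\mathcal N_k$ be the closed box around $U^k$ with half-width $2\zeta$ at $y_{k+1}$ and $\zeta$ at the other states. We fix $\zeta$ so small that the three boxes are disjoint and that $\pi^{k+1}$ is the only greedy policy on $\mathcal N_k$.

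\step{2nd step. The two flows.} Take $\omega=0$ and $\pi=\pi^{k+1}$. The flow of $L_c$ leaves $U(y_{k+2})$ unchanged, and the other entries converge exponentially to those of $U^{k+1}$. Since $U^k(y_{k+2})=U^{k+1}(y_{k+2})$, there is $T\ge1$ such that this flow at time $T$ maps $\mathcal N_k$ into the interior of $\mathcal N_{k+1}$. By continuity, this remains true for some $\omega>0$, which we now fix, and for all $(U,\pi)$ in a compact neighbourhood $\mathcal O_k$ of $\mathcal N_k\times\{\pi^{k+1}\}$.

Along the flow of $L_a$, the bounded function $J$ satisfies $\dot J=\Gamma\ge0$. So $A$ converges and $\Gamma\to0$. The argument of Section~\ref{sec:opt}, with integrals in place of sums, shows that $\max_aA(s,a)$ decreases to $0$. By Dini's theorem, the convergence is uniform for $U\in\mathcal N_k$ and initial $\theta$ in a compact set. Hence $\pi\to\pi^{k+1}$, uniformly for such data.

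\step{3rd step. The step sizes.} We start from $U^0$ and $\theta_0=0$, and we construct the steps by induction, with $n_0=0$. Suppose that they are chosen before the time $n_k$. Then $\theta_{n_k}$ lies in a deterministic compact set. Choose $T_k\ge1$ such that the flow of $L_a$ at time $T_k$ brings all these $\theta$, with $U\in\mathcal N_k$, into the interior of $\mathcal O_k$. We append $\lceil T_k/h\rceil$ steps with $(\alpha,\beta)=(h^2,h)$, and then $\lceil T/\tilde h\rceil$ steps with $(\alpha,\beta)=(\tilde h,\tilde h^2)$, where $\tilde h=h^2$. This defines $n_{k+1}$.

Apply Lemma~\ref{lem:noise} on each of the two blocks to the coordinates of $X$, and then Gronwall's lemma. As $h\to0$, the iterates follow the flow of $L_a$ and then that of $L_c$, in probability and uniformly in the initial point. We take $h$ below all earlier steps, and so small that the two blocks add at most $2^{-k}$ to $\sigma$ and that, given any history with $U_{n_k}\in\mathcal N_k$, the following holds with probability at least $1-2^{-k-2}$: we have $U_{n_{k+1}}\in\mathcal N_{k+1}$, and $\pi_{n_{k+1}}$ is within $2^{-k}$ of a policy occurring in $\mathcal O_k$.

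The resulting steps satisfy \eqref{RM}. With probability at least $1/2$, all these events occur. Then $V_n$ has no limit. If the $\mathcal O_k$ are chosen small enough, neither has $V^{\pi_n}$, because the three policies $\pi^k$ have different values. \qed

\begin{remark}\rm
These oscillations can be suppressed without any tuning. Keep a pointer $i_n$ which runs cyclically through the states. Perform \eqref{a3} at every step, but perform \eqref{a2} only when $s_n=i_n$, and then advance the pointer. The chain $(s_n,i_n)$ has a single recurrent class, which is all that the Poisson equation in Lemma~\ref{lem:noise} requires. Its invariant law gives the same mass $\ell_\pi>0$ to all pairs $(s,s)$, so the mean motion of the critic is $\dot V=\ell_\pi J$. Sections~\ref{sec:BV} and \ref{sec:opt} then apply with $u=J/N$, $\Lambda=0$, and $N\ell_{\pi_n}\alpha_n$ in place of $\alpha_n$. For this variant, \eqref{RM} and \eqref{K} imply \eqref{conv} almost surely, also on-policy.
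\end{remark}

\section{Perspectives and open questions}

For the tabular algorithm, the lag of the critic is by itself no obstacle to convergence. Failure requires that the visit frequencies move with the policy, and it can then occur.

One case is not decided here. In Theorem~\ref{th:cycle} the ratio $\beta_n/\alpha_n$ is unbounded, while Theorem~\ref{th:on}(ii) needs a pessimistic start. We do not know whether the unmodified on-policy algorithm can oscillate with a large constant ratio and an arbitrary initial critic.

The bound of Theorem~\ref{th:ode} is uniform in $\kappa$, but the compactness argument of Section~\ref{sec:BV} gives no rate. It would be useful to have sample complexity bounds, as in \cite{CZ,KARLM,OG}, which hold for all ratios.

Finally, the decay of the negative part relies on the signs of the entries of $B_\pi$. This structure is lost with general linear function approximation. It is also lost for the average reward criterion, where the estimated reward rate acts as a negative feedback. The latter situation resembles that of \cite{LP}, and a weight solving a Riccati equation may be the appropriate tool there.

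\end{document}
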